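\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bc}{b_{\mathrm{cri}}}
\newcommand{\Mcri}{M_{\mathrm{cri}}}
\newcommand{\Gt}{\widetilde G}
\newcommand{\Rt}{\widetilde R}
\newcommand{\Xmax}{X_{\max}}
\newcommand{\Ymax}{Y_{\max}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}

\title[A short proof of the inhomogeneous tube formula]{A short proof of the volume-of-tube formula for Gaussian random fields with inhomogeneous variance}
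\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuriki, Takemura and Taylor extended Weyl's formula to spherical tubes of varying radius, in order to approximate the tail of the maximum of a Gaussian field with non-constant variance.
We give a short proof of their formula, under the same smoothness assumptions and down to the same explicit threshold.
The reciprocal of the standard deviation is treated as a barrier for the unit-variance field.
The gap between barrier and field is linear in the level and in the Gaussian vector.
Its Hessian supplies the Jacobian of the tube together with its sign, and the threshold reduces to the distance from a point to a half-space.
The tail approximation and its finite (Bonferroni) version follow.
As an example, we find the threshold for Wishart matrices of any size.
\end{abstract}

\maketitle

\section{Introduction: Variance as a barrier}

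Consider a nonempty compact $C^2$-submanifold $M$ of the unit sphere $\Sph^{n-1}\subset\R^n$, without boundary and of dimension $d<n-1$, and a $C^2$-function $\sigma:M\to(0,\infty)$.
Each $z\in\R^n$ determines a function
\[
 X_z(u)=\sigma(u)\langle u,z\rangle,\qquad u\in M.
\]
For $\xi\sim\mathcal N_n(0,I_n)$, the Gaussian field $X_\xi$ has variance $\sigma^2$.
Put $\Xmax=\max_M X_\xi$ and $\Ymax=\Xmax/\|\xi\|$.
The direction of $\xi$ is uniform, so
\[
 \P(\Ymax>b)=\frac{\Vol_{n-1}\bigl((M)_{b/\sigma(\cdot)}\bigr)}{\Omega_n},
 \qquad
 (M)_{b/\sigma(\cdot)}=\Bigl\{z\in\Sph^{n-1}\Bigm|\max_M X_z>b\Bigr\},
\]
where $\Omega_k=2\pi^{k/2}/\Gamma(k/2)$.
The set $(M)_{b/\sigma(\cdot)}$ is a tube about $M$ whose radius varies with $\sigma$.

For constant $\sigma$, its volume was found by Hotelling \cite{Hot} and Weyl \cite{Wey}.
The general formula is the main theorem of Kuriki, Takemura and Taylor \cite{KTT}, and our aim is to prove it more simply.
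We keep Weyl's outline, a change of variables followed by an average over normal directions.
The simplification comes from working with the gap
\begin{equation}\label{gap}
 F_{r,z}(u)=\frac{r}{\sigma(u)}-\langle u,z\rangle
\end{equation}
between the barrier $r/\sigma$ and the unit-variance field, in which $\sigma$ and the embedding occur in separate terms.
The proof differs from that of \cite[Section 4]{KTT} as follows.

\begin{enumerate}
\item There, the Jacobian is found by differentiating the parametrization, including $\nabla\log\sigma$ and the inverse metric, and its sign needs a separate lemma based on Taylor expansions.
Here the equations $F=0$, $\nabla F=0$ make the Jacobian matrix block triangular.
Its main block is the Hessian of $F$ at a minimum, so the sign is automatic.
\item There, the threshold is found by treating supporting and non-supporting points separately, and Sard's theorem disposes of ties.
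Here the parametrization is an exact bijection, and one half-space distance gives the threshold in all cases.
\item The integrals over the normal sphere and two radial variables are replaced by one rule: a homogeneous weight of degree $k$ adds $k$ degrees of freedom to a chi-square variable.
\item That the threshold lies below $\max\sigma$ follows from local concavity.
This replaces an estimate on three regions that relied on positivity of the classical critical radius.
\end{enumerate}
Beyond calculus and elementary probability, we use only the area formula, the Gauss equation and Isserlis' moment formula.
Each is stated where it is needed.

Several ingredients have a history.
Trading a varying variance for a curved boundary is a familiar device in crossing problems (see \cite{CL} for curve crossings).
Our parametrization of the tube is that of \cite{KTT}, rescaled so that one coordinate is the critical value.
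The Hessian as a Jacobian, with its sign known at a global maximum, underlies the Kac--Rice formulas of Taylor, Takemura and Adler \cite{TTA}, Aza\"is and Wschebor \cite{AW}, and Taylor, Loftus and Tibshirani \cite{TLT}.
Those formulas describe the law of the maximum implicitly; we need neither them nor their non-degeneracy hypotheses.
Cheng \cite{Che} justified the Euler characteristic approximation for non-constant variance on rectangles, which is an asymptotic statement rather than an exact volume formula.
Our evaluation of a Gaussian determinant is the standard one (\cite[Chapter 12]{AT}, \cite[Lemma 4.3]{KTT}) written with exterior products; Berndtsson \cite{Ber} uses a related formalism for Weyl's formula.
The passage from $\Ymax$ to $\Xmax$ follows \cite{KTT}.

Section \ref{sec:main} states the results, Section \ref{sec:ex} gives two examples concerning the threshold, and Section \ref{sec:proofs} contains the proofs.

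\section{Main Results}\label{sec:main}

\subsection{Preliminaries and notation}

Let $u=\varphi(t)$ be a local parametrization of $M$.
Subscripts $i,j$ on $\varphi$ and on scalar functions denote partial derivatives in $t$.
We write $G=(g_{ij})=(\langle\varphi_i,\varphi_j\rangle)$ for the metric, $\nabla$ for the gradient and the covariant derivative, and $\dd u$ for the volume element.
The space $N_u$ is defined by the orthogonal decomposition
\[
 \R^n=\R u\oplus T_uM\oplus N_u,
\]
and $P_u^\perp$ is the orthogonal projection onto it.
With $S_{ij}=-P_u^\perp\varphi_{ij}$, the curvature tensor of $M$ is given by the Gauss equation
\begin{equation}\label{gauss}
 R_{ij;kl}-(g_{ik}g_{jl}-g_{il}g_{jk})
 =\langle S_{ik},S_{jl}\rangle-\langle S_{il},S_{jk}\rangle .
\end{equation}
This fixes the sign convention, which is that of \cite[Section 4.4]{KTT}, and gives $R$ its meaning when $M$ is only $C^2$.

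The variance enters through
\[
 \ell=\log\sigma,\qquad
 q=\frac{1+\|\nabla\ell\|^2}{\sigma^2},\qquad
 C=(-\nabla_i\nabla_j\ell+\ell_i\ell_j),\qquad \Gt=G+C .
\]
Writing $\Gt^{-1}=(\widetilde g^{\,ij})$, set
\[
 \Rt_{ij}^{kl}=\sum_{\alpha,\beta=1}^d
 \bigl(R_{ij;\alpha\beta}-(g_{i\alpha}g_{j\beta}-g_{i\beta}g_{j\alpha})\bigr)
 \widetilde g^{\,\alpha k}\widetilde g^{\,\beta l}.
\]
For $I\subset\{1,\dots,d\}$ of even size $e$, let $\Pi(I)$ consist of the orderings $\pi=(\pi_1,\dots,\pi_e)$ of $I$ with $\pi_{2j-1}<\pi_{2j}$ for every $j$.
Signs are taken relative to the increasing ordering.
Put $\zeta_0=1$, $\zeta_e=0$ for odd $e$, and
\begin{equation}\label{zeta}
 \zeta_e=\sum_{|I|=e}\frac1{(e/2)!}\sum_{\pi,\tau\in\Pi(I)}
 \sgn(\pi)\sgn(\tau)\,
 \Rt_{\pi_1\pi_2}^{\tau_1\tau_2}\cdots\Rt_{\pi_{e-1}\pi_e}^{\tau_{e-1}\tau_e}
\end{equation}
for even $e\ge2$.
As a complete contraction of tensors, $\zeta_e$ is independent of the coordinates.
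It occurs only in the product
\[
 \kappa_e=\det(I_d+CG^{-1})\,\zeta_e .
\]
Section \ref{sub:volume} shows that $\kappa_e$ is a polynomial in the entries of $\Gt$.
This polynomial defines $\kappa_e$ where $\Gt$ is singular.

\subsection{The volume formula}

We say that the tube \emph{overlaps itself at level $b\ge0$} if, for some unit vector $z$, the function $X_z$ has two distinct critical points with values greater than $b$.
Let $\bc$ be the supremum of these levels, with $\sup\emptyset=0$.
The condition is open in $b$, so there is no overlap at any $b\ge\bc$.
Denote by $\bar B_{\alpha,\beta}(x)$ the probability that a $\mathrm{Beta}(\alpha,\beta)$ variable exceeds $x$.

\begin{theorem}[{Volume of tube; \cite[Theorem 2.1]{KTT}}]\label{thm:volume}
For every $b\ge\bc$ we have $\P(\Ymax>b)=V(b)$, where
\begin{equation}\label{V}
 V(b)=\sum_{e=0}^d\frac{1}{(2\pi)^{e/2}\Omega_{d-e+1}}
 \int_M\frac{\kappa_e(u)\,\bar B_{\frac{d-e+1}2,\frac{n-d+e-1}2}\bigl(q(u)b^2\bigr)}
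 {(1+\|\nabla\ell(u)\|^2)^{(d-e+1)/2}}\,\dd u .
\end{equation}
For these $b$, the integrals may be restricted to $\Mcri=\{u\in M\mid q(u)\bc^2<1\}$.
\end{theorem}

The next two statements identify $\bc$ with the threshold computed in \cite{KTT}, and show that the formula covers tubes of positive volume.

\begin{theorem}[{\cite[Theorem 2.3]{KTT}}]\label{thm:critical}
With $x_+=\max\{x,0\}$, $0/0=0$, and $x/0=\infty$ for $x>0$,
\begin{equation}\label{bc}
 \bc^2=\sup_{u\ne w}\frac{\sigma(u)^2}{1+h(u,w)},
\end{equation}
where $u,w$ range over $M$ and
\[
 h(u,w)=\|\nabla\ell(u)\|^2+
 \frac{\{\sigma(u)/\sigma(w)-\langle w,u-\nabla\ell(u)\rangle\}_+^2}{\|P_u^\perp w\|^2}.
\]
\end{theorem}

\begin{proposition}[{\cite[Proposition 2.5]{KTT}}]\label{prop:valid}
We have $\bc<\sigma_0$, where $\sigma_0=\max_M\sigma$.
\end{proposition}

\begin{remark}\label{rem:wording}
The threshold is described twice in \cite{KTT}: by (\ref{bc}), and in words, through two local maxima of equal height.
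The proofs and examples there use (\ref{bc}), so Theorem \ref{thm:volume} covers exactly the range established there.
We have changed the verbal description because, read literally, it can give a smaller number at which the volume formula fails (Section \ref{sub:hidden}).
\end{remark}

\subsection{Tail probability and the Bonferroni method}

Let $\bar G_k(x)=\P(\chi^2_k>x)$, with $\bar G_k(\infty)=0$.

\begin{theorem}[{Tube method; \cite[Theorem 2.7]{KTT}}]\label{thm:tail}
Uniformly in $c>0$,
\begin{align*}
 \P(\Xmax>c)={}&\sum_{e=0}^d\frac{1}{(2\pi)^{e/2}\Omega_{d-e+1}}
 \int_M\frac{\kappa_e(u)\,\bar G_{d-e+1}\bigl(q(u)c^2\bigr)}
 {(1+\|\nabla\ell(u)\|^2)^{(d-e+1)/2}}\,\dd u\\
 &+O\bigl(\bar G_n(c^2/\bc^2)\bigr).
\end{align*}
The same is true with $\Mcri$ in place of $M$.
\end{theorem}

Our proofs allow $d=0$, where every point is critical and $\dd u$ is counting measure.
The main term is then the Bonferroni sum $\sum_u\P(X_\xi(u)>c)$, so \cite[Theorem 2.11]{KTT} needs no separate argument.

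\section{Examples}\label{sec:ex}

Neither example is used in the proofs.

\subsection{Threshold for a Wishart matrix}

Let $m,\nu\ge2$ and $\Lambda=\diag(\lambda_1,\dots,\lambda_m)$, with $\lambda_1\ge\dots\ge\lambda_m>0$.
In the space of $m\times\nu$ matrices, define $M$ and $\sigma$ by
\[
 \{\sigma(u)u\mid u\in M\}=\{\Lambda^{1/2}xy^\top\mid\|x\|=\|y\|=1\}.
\]
Then $X_Z=x^\top Wy$ with $W=\Lambda^{1/2}Z$, and $\Xmax^2$ is the largest eigenvalue of a Wishart matrix with $\nu$ degrees of freedom and parameter $\Lambda$.

The critical points with positive value are the pairs of singular vectors of $W$, up to a common sign.
Hence $\bc$ is the maximum, over $\|Z\|=1$, of the second singular value $s_2$ of $W$.
If $P$ projects onto the span of two leading left singular vectors, then
\[
 1=\tr(\Lambda^{-1}WW^\top)\ge s_2^2\tr(\Lambda^{-1}P)\ge s_2^2(\lambda_1^{-1}+\lambda_2^{-1}),
\]
because $0\le P_{ii}\le1$ and $\tr P=2$.
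Equality holds when $W_{11}=W_{22}$ are the only nonzero entries.
Thus $\bc^{-2}=\lambda_1^{-1}+\lambda_2^{-1}$.
For $m=2$, this value was computed from (\ref{bc}) in \cite[Section 3.3]{KTT}.

\subsection{Overlap without maxima of equal height}\label{sub:hidden}

The function $g(t)=5+\cos t+\cos2t$ on the circle has four critical points, all non-degenerate: maxima of heights $7$ and $5$, and two minima of height $31/8$.
For small $\delta>0$, define an embedded closed curve $M\subset\Sph^2$ and a function $\sigma$ by
\[
 \sigma(\varphi(t))\varphi(t)=(g(t),\,\delta\cos t,\,\delta\sin t).
\]
A point $z$ of the tube at level $4$ has $z_1>1/2$, so $X_z/z_1$ and its first two derivatives are within $2\delta$ of those of $g$.
For $\delta$ small enough, every such $X_z$ therefore has four non-degenerate critical points: two maxima of different heights, and two minima below $4$.
A threshold defined through maxima of equal height is thus at most $4$.

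By Remark \ref{rem:count} below, $V(4)$ is the mean number of local maxima above $4$ for uniform $z$.
This number is at least one on the tube, and is two near $z=(1,0,0)$.
Hence $V(4)>\P(\Ymax>4)$.

\section{Proofs}\label{sec:proofs}

\subsection{Contact with the barrier}

Put $f=1/\sigma$ and
\[
 p(u)=f(u)u+\nabla f(u)=f(u)\bigl(u-\nabla\ell(u)\bigr),
\]
so that $p(u)\perp N_u$ and $\|p\|^2=q$.
The gap (\ref{gap}) factors as $F_{r,z}=f\cdot(r-X_z)$.
Hence $u$ is a critical point of $X_z$ with value $r$ exactly when $F_{r,z}$ and its gradient vanish at $u$, that is, when
\begin{equation}\label{contact}
 \langle\varphi,z\rangle=rf,\qquad \langle\varphi_i,z\rangle=rf_i\quad(1\le i\le d).
\end{equation}
These equations prescribe the components of $z$ in $\R u$ and $T_uM$, and are equivalent to
\begin{equation}\label{Phi}
 z=\Phi(u,r,v):=r\,p(u)+v\quad\text{for some }v\in N_u .
\end{equation}

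\subsection{Jacobian as a Hessian}

For $v\in N_u$, let $H(v)=(\langle S_{ij},v\rangle)$, and let $\dd v$ be Lebesgue measure on $N_u$.
From now on, matrices at $u$ refer to an orthonormal basis of $T_uM$.

\begin{lemma}\label{lem:jac}
For $z=\Phi(u,r,v)$, the Hessian of $F_{r,z}$ at $u$ is $Q=rf\Gt+H(v)$.
The map $\Phi$ is $C^1$, and its Jacobian with respect to $\dd u\,\dd r\,\dd v$ is $f\,|\det Q|$.
\end{lemma}

\begin{proof}
Take as coordinates $t$ the orthogonal projection onto $T_uM$.
At $u$ we then have $G=I_d$ and $\varphi_{ij}\perp T_uM$, so covariant and ordinary second derivatives agree.
Differentiating $f=e^{-\ell}$ and $\|\varphi\|^2=1$ twice gives $(f_{ij})=fC$ and $\langle\varphi_{ij},u\rangle=-\delta_{ij}$.
Therefore
\[
 Q=\bigl(rf_{ij}-\langle\varphi_{ij},z\rangle\bigr)=rfC+rfI_d+H(v).
\]

Write $v=\sum_a s^an_a(t)$ in a local $C^1$ orthonormal frame of the spaces $N_{\varphi(t)}$.
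Then $z=\Phi$ is a $C^1$-function of $(r,t,s)$ that satisfies (\ref{contact}) identically.
Applying $\partial_j=\partial/\partial t^j$ to (\ref{contact}) yields
\[
 \langle\varphi,\partial_jz\rangle=rf_j-\langle\varphi_j,z\rangle=0,\qquad
 \langle\varphi_i,\partial_jz\rangle=rf_{ij}-\langle\varphi_{ij},z\rangle=Q_{ij}.
\]
Also $\partial z/\partial r=p$ and $\partial z/\partial s^a=n_a$.
In the orthonormal basis $(u,\varphi_i,n_a)$, then,
\[
 \frac{\partial z}{\partial(r,t,s)}=
 \begin{pmatrix} f&0&0\\ *&Q&0\\ 0&*&I_{n-d-1}\end{pmatrix}.
\]
Since $\dd u\,\dd v=\dd t\,\dd s$ at $u$, the lemma follows.
\end{proof}

\subsection{The threshold $\bc$}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Overlap occurs at level $b$ if and only if there are $z\in\R^n$ and $u\ne w$ such that
\[
 u\text{ is critical for }X_z,\qquad X_z(w)\ge X_z(u)=1>b\|z\|.
\]
Indeed, given two critical points above $b$, rescale $z$ so that the lower value is $1$.
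Conversely, the displayed conditions provide a global maximizer other than $u$, which is a second critical point.
By (\ref{Phi}), it follows that
\[
 \bc^{-2}=\inf_{u\ne w}\ \inf\bigl\{q(u)+\|v\|^2\bigm|
 v\in N_u,\ \langle P_u^\perp w,v\rangle\ge f(w)-\langle w,p(u)\rangle\bigr\}.
\]
The distance from the origin to $\{v\mid\langle y,v\rangle\ge\alpha\}$ is $\alpha_+/\|y\|$; our conventions cover $y=0$.
The inner infimum is therefore $(1+h(u,w))/\sigma(u)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:valid}]
Otherwise there are unit vectors $z_k$ and critical points $u_k\ne w_k$ of $X_{z_k}$ whose values tend to $\sigma_0$.
Pass to a subsequence with $z_k\to z$.
As $\sigma\le\sigma_0$, both $u_k$ and $w_k$ must tend to $z$, so $z\in M$ and $\sigma(z)=\sigma_0$.
At this maximum of $\ell$ the matrix $C$ is non-negative definite.
By Lemma \ref{lem:jac} with $r=\sigma_0$ and $v=0$, the Hessian of $X_z$ at $z$ is $-Q/f=-\sigma_0(I_d+C)$, which is negative definite.
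For large $k$, the function $X_{z_k}$ is thus strictly concave on a fixed coordinate ball about $z$, and cannot have two critical points there.
\end{proof}

\subsection{The volume formula}\label{sub:volume}

We use the area formula \cite[3.2.5]{Fed}: for a $C^1$-map $\Psi$ from an open set $U\subset\R^n$ to $\R^n$, and a Borel function $g\ge0$,
\[
 \int_U g\,|\det D\Psi|=\int_{\R^n}\sum_{y\in\Psi^{-1}(z)}g(y)\,\dd z .
\]
It applies to $\Phi$ after $M$ is cut into finitely many Borel pieces, each lying in a chart with a normal frame.

\begin{proof}[Proof of Theorem \ref{thm:volume}]
(i) \emph{Change of variables.}
Let $D_b=\{(u,r,v)\mid r>b\|\Phi(u,r,v)\|\}$.
By (\ref{Phi}), the preimages of $z$ in $D_b$ correspond to the critical points of $X_z$ with value above $b\|z\|$.
For $b\ge\bc$ there is at most one such point, and if there is one it is the global maximizer.
Thus $\Phi$ maps $D_b$ bijectively onto $\{z\mid\max_MX_z>b\|z\|\}$.
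Moreover, $F_{r,z}\ge0=F_{r,z}(u)$ for $(u,r,v)\in D_b$, so $\det Q\ge0$.
By Lemma \ref{lem:jac}, $\P(\Ymax>b)$ equals
\begin{equation}\label{J}
 J(b)=(2\pi)^{-n/2}\int_{D_b}f\det\bigl(rf\Gt+H(v)\bigr)\,
 e^{-(qr^2+\|v\|^2)/2}\,\dd v\,\dd r\,\dd u .
\end{equation}
We show that $J(b)=V(b)$ for all $b\ge0$.

(ii) \emph{The beta factor.}
Expand $\det(x\Gt+H(v))=\sum_{e=0}^d x^{d-e}\Delta_e(v)$, where $\Delta_e$ is a homogeneous polynomial of degree $e$.
Substitute $\rho=r\sqrt q$, so that $rf=\rho\,(1+\|\nabla\ell\|^2)^{-1/2}$.
Then
\begin{equation}\label{J2}
 J(b)=\sum_{e=0}^d\int_M
 \frac{\E\bigl[\rho^{d-e}\1_{\{\rho>0\}}\,\Delta_e(\eta)\,
 \1_{\{\rho^2/(\rho^2+\|\eta\|^2)>qb^2\}}\bigr]}
 {(2\pi)^{d/2}(1+\|\nabla\ell\|^2)^{(d-e+1)/2}}\,\dd u,
\end{equation}
where $\rho\in\R$ and $\eta\in N_u$ are now independent and standard Gaussian.

If $\gamma$ is standard Gaussian in $\R^m$, if $P$ is positively homogeneous of degree $k\ge0$ with $\E|P(\gamma)|<\infty$, and if $g$ is bounded and Borel, then
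\[
 \E\bigl[P(\gamma)g(\|\gamma\|^2)\bigr]=\E[P(\gamma)]\;\E\bigl[g(\chi^2_{m+k})\bigr].
\]
Indeed, in polar coordinates the left side is a constant times $\int_0^\infty g(s^2)s^{m+k-1}e^{-s^2/2}\dd s$, and $g=1$ identifies the constant.
Applied to $\rho$ and then to $\eta$, this rule replaces $\rho^2$ and $\|\eta\|^2$ in the last indicator by independent $\chi^2_{d-e+1}$ and $\chi^2_{n-d+e-1}$ variables.
Since $\E[\rho^k\1_{\{\rho>0\}}]=(2\pi)^{k/2}/\Omega_{k+1}$, the numerator in (\ref{J2}) equals
\[
 \frac{(2\pi)^{(d-e)/2}}{\Omega_{d-e+1}}\;\E[\Delta_e(\eta)]\;
 \bar B_{\frac{d-e+1}2,\frac{n-d+e-1}2}(qb^2).
\]
It remains to show that $\E[\Delta_e(\eta)]=\kappa_e$.

(iii) \emph{The curvature factor.}
For odd $e$, both sides vanish.
Let $e$ be even, suppose that $\Gt$ is invertible, and put $A=H(\eta)\Gt^{-1}$.
Then $\Delta_e(\eta)=\det\Gt\sum_{|I|=e}\det A_I$, a sum over principal minors.
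Fix $I$, let $(\varepsilon_k)_{k\in I}$ be the standard basis of $\R^I$, and let $a_i=\sum_{k\in I}A_{ik}\varepsilon_k$.
Because $\E[H_{i\alpha}(\eta)H_{j\beta}(\eta)]=\langle S_{i\alpha},S_{j\beta}\rangle$, equation (\ref{gauss}) gives
\[
 \E[a_i\wedge a_j]=\sum_{k<l,\ k,l\in I}\Rt_{ij}^{kl}\,\varepsilon_k\wedge\varepsilon_l .
\]
By Isserlis' formula \cite{Iss}, the mean of a product of centered jointly Gaussian variables is the sum, over all pairings of the factors, of the products of covariances.
Each pairing of $I$ occurs $(e/2)!$ times in $\Pi(I)$.
Applying the formula to each coefficient, we get
\[
 \E[\det A_I]\bigwedge_{i\in I}\varepsilon_i
 =\E\Bigl[\bigwedge_{i\in I}a_i\Bigr]
 =\frac1{(e/2)!}\sum_{\pi\in\Pi(I)}\sgn(\pi)
 \bigwedge_{j=1}^{e/2}\E[a_{\pi_{2j-1}}\wedge a_{\pi_{2j}}].
\]
Multiplying out shows that $\E[\det A_I]$ is the term of (\ref{zeta}) indexed by $I$.
Hence $\E[\Delta_e(\eta)]=\det\Gt\cdot\zeta_e=\kappa_e$.
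This computation holds with any invertible matrix in place of $\Gt$, and $\E[\Delta_e(\eta)]$ is a polynomial in the entries of $\Gt$ and the $S_{ij}$.
It is therefore the polynomial that defines $\kappa_e$ at singular $\Gt$, and $\kappa_e$ is continuous on $M$.

This proves $J=V$.
Finally, for $b\ge\bc$ and $u\notin\Mcri$ we have $q(u)b^2\ge1$, so the beta factors vanish.
\end{proof}

\begin{remark}\label{rem:count}
For arbitrary $b\ge0$, apply the area formula to the positive and negative parts of the integrand in (\ref{J}).
It shows that $V(b)=\E\sum\sgn\det Q$, the sum being over the critical points of $X_\xi$ with value above $b\|\xi\|$.
Each non-degenerate local maximum counts as $+1$.
\end{remark}

\subsection{The tail probability}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Take the integrals in (\ref{V}) over either $M$ or $\Mcri$.
In both cases $V$ is bounded on $[0,\infty)$, so Theorem \ref{thm:volume} gives a constant $L$ with
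\[
 |\P(\Ymax>b)-V(b)|\le L\,\1_{\{b<\bc\}},\qquad b\ge0.
\]
Average this over $b=c/\|\xi\|$.
The right side becomes $L\bar G_n(c^2/\bc^2)$.
The probability on the left becomes $\P(\Xmax>c)$, because $\|\xi\|$ is independent of $\Ymax$.
Lastly, $\xi_1^2+\dots+\xi_k^2$ is the product of $\|\xi\|^2$ and an independent $\mathrm{Beta}(\frac k2,\frac{n-k}2)$ variable, so
\[
 \E\bigl[\bar B_{\frac k2,\frac{n-k}2}(x/\|\xi\|^2)\bigr]=\bar G_k(x).
\]
With $k=d-e+1$ and $x=q(u)c^2$, this turns $V$ into the stated main term.
\end{proof}

\end{document}
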